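# Root-$n$ analysis of multivariate event times under informative censoring via copula symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** When nonterminal event times are informatively censored by a terminal event, their marginal distributions are usually recovered by choosing a parametric copula. We show that symmetry of the copula is enough. If the nonterminal event time is stochastically smaller than the terminal one, symmetry identifies both its marginal distribution and the copula over the range covered by follow-up. Identification fails where this ordering is reversed. We construct an estimator that removes subjects alternately from two sorted lists, and we prove a finite-sample error bound of order $n^{-1/2}$. For Cox marginals, the regression coefficients and baseline cumulative hazards are estimated at rate $n^{-1/2}$ with Gaussian limits. The copula is unspecified, may have tail dependence, and may vary with continuous covariates without any smoothness. For an Archimedean copula with unknown generator, three runs of the same algorithm give an asymptotically normal estimator of the marginal without the stochastic ordering.

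## 1 Introduction

Many follow-up studies record several nonterminal events together with a terminal event that ends their observation. In oncology, death censors relapse and metastasis. On an online platform, a user's departure censors the times to various interactions. Such censoring is informative because the event times are dependent. The main goals are to estimate the marginal distribution of each event time, the covariate effects on it, and the dependence among the event times.

For one nonterminal event, this is the semi-competing risks problem. Fine et al. (2001) treated the Clayton copula, and Lakhal et al. (2008) and Heuchenne et al. (2014) treated parametric Archimedean families. Regression methods were developed by Peng and Fine (2007), Chen (2012), and Arachchige et al. (2025). Sobhan and Acar (2026) let the parameter of a given family vary smoothly with a covariate. For several nonterminal events, Li et al. (2023) used nested copulas, and Chen, Li, and Zhou (2025) used a vine rooted at the terminal event. All these methods require a family for each nonterminal–terminal copula.

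The choice of family matters. Chen, Li, and Zhou (2025) found that a wrong family biases the corresponding marginal and the later stages of estimation. They proposed nonparametric copulas as a remedy, but expected that $n^{1/2}$-convergence would be lost.

In this article, we show that the family can be left unspecified without losing this rate. The property we use is symmetry, $\mathbb C(u,v)=\mathbb C(v,u)$, which is shared by all Archimedean and elliptical copulas and their mixtures. Under symmetry, the two events are equally likely to come first once both are measured on the quantile scale. We show that this balance determines the unknown quantile scale of the nonterminal event whenever that event is stochastically earlier.

The empirical balance equation is solved by an alternating removal algorithm that needs no smoothing or numerical integration. Our main result, Proposition 3, gives asymptotic normality of the resulting marginal Cox regression. The copula is an unknown function of its two arguments and all covariates, and it never has to be estimated. The dependence among the nonterminal events is unrestricted.

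Section 2 presents the model and its identification. Section 3 gives the estimators and their properties. Section 4 contains examples, and Section 5 a discussion. All proofs are in the Supplementary Materials (Supp.) that follow.

As for notation, $[J]=\{1,\ldots,J\}$, $\dot f$ is the derivative of $f$, and $\mathbb P_n$ is the sample average. A superscript $0$ on a parameter marks its true value. For a nondecreasing $f$, $f^{-1}(y)=\inf\{t:f(t)\ge y\}$.

## 2 The symmetry-based approach

### 2.1 Data

Let $T_1,\ldots,T_{J-1}$ be the nonterminal event times, $T_J$ the terminal event time, and $Z\in\mathbb R^d$ the covariates, with $J\ge2$. Each marginal survival function $S_j(t|Z)$ is continuous and strictly decreasing from one to zero on $[0,\infty)$. The administrative censoring time $A\in(0,\bar t]$ is independent of the event times given $Z$, and $\mathbb P(A=\bar t|Z)\ge\underline p>0$. Longer follow-up can be truncated at $\bar t$.

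We observe $n$ independent copies of $Z$ and
$$X_J=T_J\wedge A,\quad \Delta_J=\mathbf 1(T_J\le A),\quad X_j=T_j\wedge X_J,\quad \Delta_j=\mathbf 1(T_j\le X_J),\quad j\in[J-1].$$
Set $T_j^\circ=X_j$ if $\Delta_j=1$, and $T_j^\circ=\infty$ otherwise. Let $\mathbb C_{[J]}$ be the survival copula of all event times given $Z$, and $\mathbb C_{j,J}$ that of $(T_j,T_J)$.

### 2.2 The symmetry-based modeling

Fix $j\in[J-1]$ and a covariate value, which we suppress. We use two nonparametric classes.

- $\mathcal S$ consists of the symmetric copulas that put no mass on the diagonal and for which $\mathbb C(u,u)$ is strictly increasing.
- $\mathcal A$ consists of the Archimedean copulas $\psi\{\phi(u)+\phi(v)\}$, where $\psi:[0,\infty)\to(0,1]$ is a convex decreasing bijection, continuously differentiable on $(0,\infty)$, with inverse $\phi$.

Define the *matching curve* $r_j$ by $S_J\{r_j(t)\}=S_j(t)$. If $\mathbb C_{j,J}\in\mathcal S$, the pair $(r_j(T_j),T_J)$ is exchangeable and has no ties. Hence
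$$\mathbb P\{T_j\le t,\ T_J>r_j(T_j)\}=\mathbb P\{T_J\le r_j(t\wedge T_j)\}=\tfrac12\big[1-\mathbb C_{j,J}\{S_j(t),S_j(t)\}\big].\tag{1}$$
We call the first equality the *balance equation*. For $t\le\tau$, it involves only the observable part of the joint distribution if
$$S_J(\bar t)<S_j(t)\le S_J(t),\qquad 0\le t\le\tau.\tag{2}$$
The left inequality says that follow-up is long enough, and the right one is the stochastic ordering. We call two models *equivalent* if they give the same law of $(X_j,\Delta_j,X_J,\Delta_J)$.

**Proposition 1.**

*(a) If $\mathbb C_{j,J}\in\mathcal S$ and (2) holds, every equivalent model with a copula in $\mathcal S$ has the same $S_j$ on $[0,\tau]$ and the same $\mathbb C_{j,J}$ on $[S_j(\tau),1]^2$.*

*(b) Let $\mathbb C_{j,J}\in\mathcal S$ have a density bounded away from zero on compact subsets of $(0,1)^2$. If $S_j(t_0)>S_J(t_0)$, some equivalent model with a copula in $\mathcal S$ has a different value of $S_j(t_0)$.*

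*(c) If $\mathbb C_{j,J}\in\mathcal A$, every equivalent model with a copula in $\mathcal A$ has the same $S_j$ on $[0,\bar t)$.*

**Remark 1.** The competing model in (a) is not assumed to satisfy (2). Under symmetry, the observed law therefore determines whether (2) holds.

### 2.3 Model specification

For regression, we use the Cox marginals
$$S_j(t|Z)=\exp\{-\Lambda_j(t)e^{\beta_j^\top Z}\},\qquad j\in[J],\tag{3}$$
with unspecified $\Lambda_j$. The copula $\mathbb C_{j,J}(\cdot,\cdot|z)$ is symmetric for each $z$, and is only required to be measurable in $z$. No vine structure or simplifying assumption is imposed.

### 2.4 Comparison with other approaches to unspecified dependence

Artificial censoring (Lin et al., 1996) leaves the dependence unspecified, but it uses accelerated failure time models whose joint error law is free of the covariates. It does not recover $S_j$. For competing risks, Heckman and Honoré (1989) obtain identification from continuous covariates that do not affect the dependence, and Shih et al. (2026) identify ratios of covariate effects under exclusion restrictions. In that more heavily censored setting, Tedesco (2026) identifies an Archimedean generator through an excluded covariate, and Jimenez and Laverny (2026) do so with parametric marginals. Proposition 1 needs neither covariates nor a marginal model.

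Using symmetry to undo censoring goes back to Powell (1986) and Honoré (1992), who studied linear models on a known scale. Here the whole time scale is unknown. Recovering a marginal by moving forward in time is the idea of Zheng and Klein (1995), who take the copula as known.

## 3 Stage-wise estimation and inference

### 3.1 Stage-wise estimation

**Stage 1: Estimate the terminal marginal.** Without covariates, let $\widehat S_J$ be the Kaplan–Meier estimator. Under (3), let $(\widehat\beta_J,\widehat\Lambda_J)$ be the Cox and Breslow estimators.

**Stage 2: Estimate each nonterminal marginal.** The *alternating removal algorithm* takes an integer $k\ge1$ and thresholds $K_i\ge0$, with $K_i>0$ when $\Delta_{J,i}=1$. Starting from all $n$ subjects, round $l=1,2,\ldots$ has two steps.

1. Remove the remaining subject with the smallest finite $T^\circ_{j,i}$. Call it a *case*, and call its time $s_l$. Stop if there is no such subject.
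2. Remove remaining subjects in increasing order of $K_i$, breaking ties arbitrarily, until $k$ subjects with $\Delta_{J,i}=1$ have been removed. Call the removed subjects with $\Delta_{J,i}=1$ *controls at time $s_l$*. Let $L_l$ be the last threshold removed, or $\infty$ if the subjects run out first.

The output is $\widehat L(t)=\max\{L_l:s_l\le t\}$, equal to zero before $s_1$, together with the labels
$$\widehat M_i(t)=\mathbf 1(i\text{ is a case by time }t)-k^{-1}\mathbf 1(i\text{ is a control by time }t).$$
A run takes $O(n\log n)$ operations, and $0\le\sum_i\widehat M_i(t)\le1$ for all $t$.

Without covariates, take $K_i=X_{J,i}$ and write $\widehat r_{j,k}$ for the output. The estimators for the classes $\mathcal S$ and $\mathcal A$ are
$$\widehat S_j=\widehat S_J\circ\widehat r_{j,1},\qquad \widehat S_j^{\mathcal A}=\widehat S_J\circ\widehat r_{j,k}\circ\widehat r_{j,k^2}^{-1}\circ\widehat r_{j,k}.$$
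The second is motivated by a property of Archimedean copulas: $\phi(U_1)/\{\phi(U_1)+\phi(U_2)\}$ is uniform and independent of its denominator (Genest and Rivest, 1993). As a result, $\widehat r_{j,k}$ estimates the curve $r$ with $\phi[S_J\{r(t)\}]=k\phi\{S_j(t)\}$, and the three factors $k,k^{-2},k$ cancel.

Under (3), run the algorithm with $k=1$ and
$$K_i(\beta)=\widehat\Lambda_J(X_{J,i})\exp\{(\widehat\beta_J-\beta)^\top Z_i\},$$
obtaining $\widehat L(t;\beta)$ and $\widehat M_i(t;\beta)$. At the true $\beta_j$, cases and controls should have the same covariate distribution. Using exponential test functions as in Bierens (1990), define
$$\Psi_n(t,\xi;\beta)=\mathbb P_n\,e^{\xi^\top Z}\widehat M(t;\beta),\qquad \widehat\beta_j\in\arg\min_{\beta\in\mathcal B}\int_0^\tau\!\!\int_{[-1,1]^d}\Psi_n(t,\xi;\beta)^2\,d\xi\,dt,$$
where $\mathcal B$ is the parameter space. Set $\widehat\Lambda_j=\widehat L(\cdot\,;\widehat\beta_j)$. The criterion takes finitely many values, so its minimum is attained.

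**Stage 3: Estimate the dependence.** Without covariates, let $\widehat t_j=\inf\{t:\widehat S_j(t)\le u_j\}$, and let $\widehat G_A$ be the Kaplan–Meier estimator for $A$. For $u_J\le\min_j u_j$, set
$$\widehat{\mathbb C}_{[J]}(u)=\mathbb P_n\mathbf 1(X_j>\widehat t_j\wedge\widehat t_J\text{ for all }j\in[J])\big/\widehat G_A(\widehat t_J).$$
This evaluates the weighted survival estimator of Lin and Ying (1993) at the estimated quantiles.

### 3.2 Theoretical properties

The first result is a finite-sample bound that does not require a copula density. It uses the condition
$$\mathbb C_{j,J}(v,v)-\mathbb C_{j,J}(u,u)\ge2\kappa(v-u),\qquad u_0\le u<v\le1.\tag{4}$$

**Proposition 2.** *Suppose there are no covariates, $\mathbb C_{j,J}\in\mathcal S$, (2) holds, and (4) holds with $u_0=S_j(\tau)$ and $\kappa>0$. For $\epsilon>0$, let $\eta=(6\epsilon+3/n)/(\kappa\underline p)$. With probability at least $1-4e^{-2n\epsilon^2}$,*
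$$|\widehat S_j(t)-S_j(t)|\le\eta+\sup_{s<\bar t}|\widehat S_J(s)-S_J(s)|$$
*for all $t$ such that $S_j(t)\ge S_j(\tau)+\eta$.*

**Corollary 1.** *Let these conditions hold for each $j\in[J-1]$, with horizon $\tau_j$, and let $u_*>\max_{j<J}S_j(\tau_j)$. Then $\widehat{\mathbb C}_{[J]}-\mathbb C_{[J]}=O_p(n^{-1/2})$ uniformly on $\{u:u_*\le u_J\le\min_ju_j\}$. By symmetry, each $\mathbb C_{j,J}$ is estimated at this rate on the whole square $[u_*,1]^2$.*

For regression, we use the following conditions.

- **(C1)** $Z$ has compact support $\mathcal Z$ and a nonsingular covariance matrix, and $\beta_j^0$ is interior to the compact set $\mathcal B$.
- **(C2)** Given $Z$, $A$ has no atom before $\bar t$.
- **(C3)** $S_J(\bar t|z)<S_j(t|z)<S_J(t|z)$ for $0<t\le\tau$ and $z\in\mathcal Z$.
- **(C4)** For each $z$, the copula has a symmetric continuous density $c(u,v|z)$ on $(0,1)^2$. For every $u_0>0$, there are $B,\kappa>0$, not depending on $z$, such that (4) holds and $c(u,v|z)\le B/(2-u-v)$ on $[u_0,1)^2$.

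**Proposition 3.** *Under (3) and (C1)–(C4), $n^{1/2}\{\widehat\beta_j-\beta_j^0,\ \widehat\Lambda_j(\cdot)-\Lambda_j^0(\cdot)\}$ converges weakly to a zero-mean Gaussian process in $\mathbb R^d\times l^\infty[0,\tau]$. The convergence is joint with that of the Stage 1 estimators and over all $j$ that satisfy the conditions.*

The linear representation is given in (S9). For any coordinate with positive limiting variance, subsampling with subsample size $b\to\infty$ and $b/n\to0$ gives asymptotically valid confidence intervals (Politis and Romano, 1994).

**Remark 2.** It suffices that the conditions hold on a known subpopulation defined by $Z$. The procedure applied to that subpopulation estimates $\beta_j$ and $\Lambda_j$, and hence $S_j(t|z)$ for every $z$.

The last result covers nonterminal events that are rarer than the terminal event.

**Proposition 4.** *Suppose there are no covariates, $\mathbb C_{j,J}\in\mathcal A$, and the integer $k$ satisfies*
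$$\phi\{S_J(t)\}<k\,\phi\{S_j(t)\}<\phi\{S_J(\bar t)\},\qquad 0<t\le\tau.\tag{5}$$
*Then $n^{1/2}(\widehat S_j^{\mathcal A}-S_j)$ converges weakly to a zero-mean Gaussian process in $l^\infty(I)$ for every compact $I\subset(0,\tau)$.*

Condition (5) says that the curve estimated by $\widehat r_{j,k}(t)$ lies between $t$ and $\bar t$. It holds for some $k$ and $\tau>0$ whenever $\phi(S_J)/\phi(S_j)$ is bounded near zero. With discrete covariates, the result applies within each group, and each group may have its own generator. Cox coefficients then follow from $\log(-\log\widehat S_j^{\mathcal A})$ by the delta method.

## 4 Examples

**Standard families.** Condition (C4) holds for the following families when the parameter ranges over a compact subset of its domain. It is also preserved by mixing them with covariate-dependent weights.

- The Frank and positively dependent Clayton densities are positive and continuous on $(0,1]^2$.
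- The Gumbel copula with parameter $\alpha$ has diagonal $u^{2^{1/\alpha}}$ and density at most $\{1+(\alpha-1)/\max(-\log u,-\log v)\}/(uv)$.
- The Gaussian diagonal has slope $2\Phi[\{(1-\alpha)/(1+\alpha)\}^{1/2}\Phi^{-1}(u)]$. The density is at most $(1-\alpha^2)^{-1/2}\exp\{\Phi^{-1}(u)^2/2\}$, which is at most $(1-\alpha^2)^{-1/2}/(1-u)$ for $u\ge1/2$. The same holds with $v$ in place of $u$.

**A published design.** The first two simulation studies of Chen, Li, and Zhou (2025) use covariate-dependent Gumbel and Clayton first-tree copulas. The regression coefficients are equal across events, the baseline hazards are $e^{0.1},e^{0.4},e^{-0.2}$, and censoring is uniform on $(1,6)$. With $\bar t$ close to 6, our conditions hold for any $\tau<6e^{-0.3}$ when $j=1$, and any $\tau<6e^{-0.6}$ when $j=2$. Proposition 3 thus applies to the design in which they observed misspecification bias.

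**The cost of not knowing the copula.** Suppose the event times are independent, with no covariates and no censoring before $\bar t$. Then $n^{1/2}\{e^{-\widehat\Lambda_j(t)}-S_j(t)\}$ has limiting variance $1-S_j(t)$ (Supp. Section S4). If every $T_j$ were observed, the empirical survival function would have variance $S_j(t)\{1-S_j(t)\}$ on the same scale.

## 5 Discussion

Under the stochastic ordering, copula symmetry alone supports $n^{1/2}$-consistent marginal regression. Where the ordering is reversed, further structure is necessary, and an unspecified Archimedean generator supplies it. Like a parametric family, symmetry restricts the unobserved region $T_j>T_J$ and cannot be fully verified from the data.

Some questions remain open. First, the balance equation uses only part of the information in symmetry, and we do not claim efficiency. Second, our result for continuous covariates requires the ordering on at least a subpopulation. Third, the article is theoretical, and the finite-sample behavior of the regression estimator has not been studied numerically.

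## Supplementary Materials

We use standard Donsker theory (van der Vaart and Wellner, 1996) and the following facts.

- **(F1)** An empirical distribution function satisfies $\mathbb P(\sup|F_n-F|>\epsilon)\le2e^{-2n\epsilon^2}$ (Massart, 1990) and $\sup|F_n-F|/F^{1/4}=O_p(n^{-1/2})$ (Shorack and Wellner, 1986).
- **(F2)** For a VC class of sets, there is a constant $C$ such that, with probability tending to one, $\mathbb P_n(E)\le2\mathbb P(E)+Cn^{-1}\log n$ for all $E$ in the class. This follows from the Vapnik–Chervonenkis relative deviation inequality (Boucheron et al., 2005, Section 5).
- **(F3)** The Kaplan–Meier, Cox, and Breslow estimators are asymptotically linear at rate $n^{-1/2}$, uniformly where the at-risk probability is bounded below. Their limits are Gaussian, with continuous paths when the event distribution is continuous (Andersen et al., 1993).

### S1 Proof of Proposition 1

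Tildes denote the competing model.

(a) The observed law determines $S_J$ and the law of $A$ on $[0,\bar t)$. It therefore determines
$$\mathbb P(T_j>s,T_J>t)=\mathbb P(X_j>s,X_J>t)/\mathbb P(A>t),\qquad s\le t<\bar t.$$
By (2), $t\le r_j(t)<\bar t$ on $[0,\tau]$. The two events in (1), formed with $r_j$, thus have the same probabilities under $\mathbb P$ and $\widetilde{\mathbb P}$. So both $r_j$ and $\widetilde r_j$ satisfy the balance equation under $\widetilde{\mathbb P}$.

Suppose the curves differ at some $t\le\tau$. Let $a<t$ be their last point of agreement, and label them so that $\rho_1<\rho_2$ on $(a,t]$. Then
$$\begin{aligned}\widetilde{\mathbb P}\{\rho_1(a)<T_J\le\rho_2(t\wedge T_j)\}&=\widetilde{\mathbb P}\{a<T_j\le t,\ T_J>\rho_2(T_j)\}\\&\le\widetilde{\mathbb P}\{a<T_j\le t,\ T_J>\rho_1(T_j)\}\\&=\widetilde{\mathbb P}\{\rho_1(a)<T_J\le\rho_1(t\wedge T_j)\}.\end{aligned}$$
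Hence $\widetilde{\mathbb P}\{\rho_1(t)<T_J\le\rho_2(t\wedge T_j)\}=0$. But this probability is the increment of (1) from $\rho_2^{-1}\{\rho_1(t)\}$ to $t$ in the model whose matching curve is $\rho_2$, and that increment is positive. So $\widetilde r_j=r_j$ and $\widetilde S_j=S_j$ on $[0,\tau]$.

For $u\ge v\ge S_j(\tau)$, the times with $S_j(s)=u$ and $S_J(t)=v$ satisfy $s\le t<\bar t$. This determines $\mathbb C_{j,J}(u,v)$, and symmetry gives the case $u<v$.

(b) Let $F_j=1-S_j$, and let $c$ be the symmetric density of $(U,V)=(F_j(T_j),F_J(T_J))$. The observed law depends on $(U,V)$ only through the law of $V$ and the joint law on $\{u\le\ell(v)\}$, where $\ell=F_j\circ F_J^{-1}$. The point $u^*=F_j(t_0)$ satisfies $\ell(u^*)<u^*$. Choose $I=(u_1,u_2)\ni u^*$ with $\ell(u_2)<u_1$.

Put $m(u)=\int_{u_2}^1c(u,v)\,dv$, which is bounded above and away from zero almost everywhere on $I$. Let $b$ be smooth and compactly supported in $I$, with $b(u^*)\ne0$ and $\sup|\dot b|$ small. The equation $\int_u^{\pi(u)}m=b(u)$ defines an increasing bi-Lipschitz bijection $\pi$ of $I$, which we extend by the identity. Define a symmetric $\widetilde c$ by
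$$\widetilde c(u,v)=\begin{cases}c\{\pi(u),v\}\dot\pi(u),&u\in I,\ v\ge u_2,\\ c(u,v)-\{\dot b(u)+\dot b(v)\}/|I|,&u,v\in I,\end{cases}$$
by reflection on $[u_2,1)\times I$, and by $\widetilde c=c$ elsewhere. It is positive. Its marginals are uniform because $m(\pi)\dot\pi=m+\dot b$ and $\int_I\dot b=0$.

Let $(\widetilde U,\widetilde V)$ have density $\widetilde c$, and set $\widetilde T_j=F_j^{-1}\{\pi(\widetilde U)\}$ and $\widetilde T_J=F_J^{-1}(\widetilde V)$. The region $\{u\le\ell(v)\}$ does not meet $(u_1,1)\times I$, so $(\pi(\widetilde U),\widetilde V)$ has density $c$ on that region. The new model is therefore equivalent, and its copula is in $\mathcal S$. However, $\widetilde F_j(t_0)=\pi^{-1}(u^*)\ne u^*$.

(c) Put $x=\phi\circ S_j$, $y=\phi\circ S_J$, and $\rho=\widetilde\phi\circ\psi$. Equivalence gives
$$\rho\{x(s)+y(t)\}=\widetilde x(s)+\rho\{y(t)\},\qquad s\le t<\bar t.$$
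Differentiating in $y(t)$ gives $\dot\rho\{x(s)+y(t)\}=\dot\rho\{y(t)\}$. The continuous function $\dot\rho$ is thus constant immediately to the right of every point of $(0,y(\bar t))$. It is therefore constant on that interval, and by the same equation on $(0,x(\bar t)+y(\bar t))$. So $\rho$ is linear there, $\widetilde x=\rho\circ x$, and $\widetilde S_j=\widetilde\psi\circ\rho\circ x=S_j$. ∎

### S2 A comparison lemma

Write $T^\circ=T_j^\circ$ and $\Delta=\Delta_J$. The finite $T_i^\circ$ are positive and distinct almost surely. For a continuous, strictly increasing $L$ with $L(0)=0$, let
$$N_1(t;L)=\mathbf 1\{T^\circ\le t,\ K>L(T^\circ)\},\qquad N_2(t;L)=k^{-1}\Delta\mathbf 1\{K\le L(t\wedge T^\circ)\}.$$
Given weights $w_i\in[0,1]$, put $\bar N_m(t)=\mathbb P_nwN_m(t;L)$ and
$$\omega(t)=\operatorname{osc}_{[0,t]}(\bar N_1-\bar N_2)+\operatorname{osc}_{[0,t]}(\mathbb P_nw\widehat M)+1/n,$$
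where osc is the supremum minus the infimum. With unit weights, the middle term is at most $1/n$.

The next lemma shows that the output of the algorithm is close to every approximately balanced curve. It is deterministic, so $L$ and the thresholds may depend on the data.

**Lemma S1.** *If $s<t$ and $\bar N_2(t)-\bar N_2(s)>\omega(t)$, then $\widehat L(s)\le L(t)$ and $\widehat L(t)\ge L(s)$.*

*Proof.* Give a case mass $w_i/n$ and a control mass $w_i/(kn)$. Left limits at zero are taken to be zero.

Suppose $\widehat L(s)>L(t)$. Let $a=\max\{u\le s:\widehat L(u-)\le L(u)\}$, which exists by left continuity. A case with time in $(a,s]$ has $K\ge\widehat L(T^\circ-)>L(T^\circ)$. The cases in $[a,s]$ therefore have mass at most $\bar N_1(s)-\bar N_1(a)+1/n$.

Now take a subject with $\Delta=1$ and $L(a)<K\le L(t\wedge T^\circ)$. It is not removed before time $a$. If $T^\circ\le s$, then $K<\widehat L(T^\circ-)$. If $T^\circ>s$, then $K<\widehat L(s)$. Either way, it becomes a control in $[a,s]$. These controls thus have mass at least $\bar N_2(t)-\bar N_2(a)$. The masses of cases and controls over an interval differ by at most the middle term of $\omega(t)$. Hence $\bar N_2(t)-\bar N_2(s)\le\omega(t)$, a contradiction.

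Suppose instead that $\widehat L(t)<L(s)$. Let $a=\max\{u\le t:\widehat L(u)\ge L(u)\}$, which exists by upper semicontinuity. Then $a<s$ and $\widehat L<L$ on $(a,t]$. Every subject counted in $\bar N_1(t)-\bar N_1(a)$ is a case. The cases in $(a,t]$ thus have mass at least $\bar N_1(t)-\bar N_1(a-)-1/n$.

A control at time $u\in(a,t]$ has $T^\circ>u$, and so $L(a)\le K\le\widehat L(u)<L(s\wedge T^\circ)$. These controls have mass at most $\bar N_2(s)-\bar N_2(a-)$. Again $\bar N_2(t)-\bar N_2(s)\le\omega(t)$, a contradiction. ∎

### S3 Proofs of Proposition 2 and Corollary 1

Take $k=1$, unit weights, and $L=r_j$. By (2), $T^\circ$ can be replaced by $T_j$ in $N_1$ and $N_2$ on $[0,\tau]$. Exchangeability and independent censoring show that $N_1$ and $N_2$ have the same mean $Q$. By (1) and (4),
$$Q(t)-Q(s)\ge\kappa\underline p\{S_j(s)-S_j(t)\}.$$

By (F1), both $\bar N_m$ are uniformly within $\epsilon$ of $Q$ with probability at least $1-4e^{-2n\epsilon^2}$. On this event, $\omega\le4\epsilon+2/n$. Also, $S_j(s)-S_j(t)=\eta$ implies $\bar N_2(t)-\bar N_2(s)\ge4\epsilon+3/n$. Applying Lemma S1 on each side of $t$ gives
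$$|S_J\{\widehat r_{j,1}(t)\}-S_j(t)|\le\eta,\qquad \widehat r_{j,1}(t)\le r_j(\tau)<\bar t.$$
When $S_j(t)+\eta>1$, the corresponding side of the first bound is trivial. The triangle inequality proves the proposition.

For the corollary, Proposition 2 and (F3) give $|S_j(\widehat t_j)-u_j|\le\epsilon_n=O_p(n^{-1/2})$ uniformly. If $\widehat t_j>\widehat t_J$, then by (2),
$$u_j-\epsilon_n\le S_j(\widehat t_J)\le S_J(\widehat t_J)\le u_J+\epsilon_n\le u_j+\epsilon_n.$$
Thus $|S_j(\widehat t_j\wedge\widehat t_J)-u_j|\le\epsilon_n$ in all cases. Uniformly over $t_j\le t_J<\bar t$, the weighted empirical survival function is within $O_p(n^{-1/2})$ of $\mathbb C_{[J]}\{S_1(t_1),\ldots,S_J(t_J)\}$. Copulas are Lipschitz, which completes the proof. ∎

### S4 Proof of Proposition 3

We write $a_n\lesssim b_n$ if $a_n\le O_p(1)b_n$, with a factor that does not depend on time, covariates, or subject. In expectations of random functions, the sample is held fixed.

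**Step 1: A common time scale.** Define
$$T=\Lambda_j^0(T_j),\qquad (V,W)=e^{(\beta_J^0-\beta_j^0)^\top Z}\{\Lambda_J^0(T_J),\Lambda_J^0(A)\},\qquad K^0=V\wedge W.$$
We transform $t$, $\tau$, and $T^\circ$ by $\Lambda_j^0$ as well, so that the true curve is the identity. The measure $d\xi\,dt$ in the criterion becomes a finite measure $\nu$ with full support. By compactness, (C3) extends to some $\tau_2>\tau$. Fix $\tau_1\in(\tau,\tau_2)$.

If $T\le\tau_2$ and $T^\circ=\infty$, then (C3) gives $K^0<T$. For each $a>0$, the gap $T-K^0$ of such subjects is bounded away from zero on $\{T\ge a\}$.

Given $Z=z$, the pair $(T,V)$ is exchangeable, has exponential marginals, and is independent of $W$. Its density satisfies $f(s,v|z)\le C/(s+v)$ on bounded sets. Let $G(t|z)=\mathbb P(W>t|z)$, which is continuous and at least $\underline p$ on $[0,\tau_2]$. The subdensity of $V$ on $\{T>s\}$ is
$$p(s,v|z)=f_V(v|z)-\int_0^sf(u,v|z)\,du.$$
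It is bounded, and it is continuous for $v>0$. By (4), $q(t|z)=p(t,t|z)G(t|z)$ is bounded away from zero on $(0,\tau_2]\times\mathcal Z$. The processes
$$N_1^0(t)=\mathbf 1(T\le t,K^0>T),\qquad N_2^0(t)=\Delta\mathbf 1(K^0\le t\wedge T)$$
both have conditional mean $\int_0^tq(s|Z)\,ds$. Put $M^0=N_1^0-N_2^0$ and $Q=\mathbb EN_2^0$.

**Step 2: The estimated thresholds.** Call random functions $\delta_n(t,z)$ *regular* if $|\delta_n(t,z)|\lesssim t^{1/4}$ and they are asymptotically uniformly equicontinuous in probability. Let $\|\delta\|_*=\sup|\delta(t,z)|/t^{1/8}$. Cutting off near zero and applying the Arzelà–Ascoli theorem gives the following property.

**(R)** If $\delta_n$ is regular and $\eta>0$, there is a finite set of Lipschitz functions vanishing near $t=0$ such that, for large $n$, one of them is within $\eta$ of $\delta_n$ in $\|\cdot\|_*$ with probability at least $1-\eta$.

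By (F1), $n^{1/2}(\mathbb P_nN_m^0-Q)$ is regular. We also have
$$|\widehat\Lambda_J-\Lambda_J^0|\lesssim n^{-1/2}(\Lambda_J^0)^{1/4}.$$
To see this, stop the Breslow estimator at $\beta_J^0$ when the at-risk fraction falls below a small constant. With probability tending to one, this does not happen before $\bar t$. The stopped error is a martingale with predictable variation at most $C\Lambda_J^0/n$. Doob's inequality on the blocks $2^{-m-1}<\Lambda_J^0\le2^{-m}$ bounds the expected squared weighted supremum by $Cn^{-1}\sum_m2^{-m/2}$. Replacing $\beta_J^0$ by $\widehat\beta_J$ multiplies the estimator by $1+O_p(n^{-1/2})$.

In Steps 2–6, $\beta_n$ is any random sequence converging in probability to $\beta_j^0$, and
$$\varepsilon=\varepsilon_n=n^{-1/2}+\|\beta_n-\beta_j^0\|.$$
Taylor expansion gives $K=K(\beta_n)=K^0+\varepsilon h_n(K^0,Z)$, where
$$\varepsilon h_n(t,z)=u_n(t,z)-tz^\top(\beta_n-\beta_j^0)+O_p(\varepsilon^2)t^{1/4},\tag{S1}$$
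$$u_n(t,z)=e^{(\beta_J^0-\beta_j^0)^\top z}(\widehat\Lambda_J-\Lambda_J^0)(s)+tz^\top(\widehat\beta_J-\beta_J^0),$$
and $s$ solves $e^{(\beta_J^0-\beta_j^0)^\top z}\Lambda_J^0(s)=t$. By (F3), $h_n$ and $n^{1/2}u_n$ are regular over the whole range of $(K^0,Z)$.

**Step 3: A weighted bound.** Put $e(t)=\varepsilon t^{1/4}+\varepsilon^{4/3}$. Since $e(y)\le e(t)+\varepsilon|y-t|^{1/4}$, Young's inequality gives
$$|y-t|\lesssim e(y)+e(t)\quad\Longrightarrow\quad|y-t|\lesssim e(t).\tag{S2}$$
For nonrandom $\varepsilon\le1$, a constant $B$, and $t\le\tau_1$,
$$\mathbb P\{T\le t,\ |K^0-T|\le Be(T)\mid Z\}+\mathbb P\{|V-t|\le Be(t)\mid Z\}\le C_Be(t).\tag{S3}$$
The second term is bounded because $V$ has a bounded density. So is the part of the first term with $K^0=W$, because $T$ has a bounded density and is conditionally independent of $W$. The part with $K^0=V$ is at most $C\varepsilon^{4/3}+C\int_{\varepsilon^{4/3}<s\le t}e(s)s^{-1}ds\le C'e(t)$.

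These events form VC classes, and $n^{-1}\log n=o(\varepsilon_n^{4/3})$. By (F2), their empirical probabilities are $\lesssim e(t)$, also for the random $\varepsilon_n$ and for $B=O_p(1)$.

We say that labels $M=N_1-N_2$ are *compatible* with a nondecreasing curve $L$ if
$$N_1(t)=\mathbf 1(T^\circ\le t)I,\qquad N_2(t)=\Delta\{\mathbf 1(T^\circ\le t)(1-I)+\mathbf 1(T^\circ>t)R(t)\},\tag{S4}$$
where the indicators $I$ and $R(t)$ satisfy:

- $I=1$ if $K>L(T^\circ)$, and $I=0$ if $K<L(T^\circ-)$;
- $R(t)=1$ if $K<L(t)$, and $R(t)=0$ if $K>L(t)$.

The labels of the algorithm are compatible with $\widehat L$, and the processes $N_m(\cdot\,;L)$ are compatible with $L$.

Suppose $|L(t)-t|\lesssim e(t)$, and consider a subject with $T\le t$. By (S2), outside the first event in (S3), the differences $K^0-T$, $K-L(T)$, and $K-L(T-)$ have the same sign. If the sign is positive, then $T^\circ=T$ and $(N_1,N_2)(t)=(1,0)$. If it is negative, then $(N_1,N_2)(t)=(0,\Delta)$ whether or not $T^\circ=T$. Both agree with $(N_1^0,N_2^0)(t)$. For a subject with $T>t$, disagreement requires the second event in (S3). Therefore
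$$\mathbb P_n|N_m(t)-N_m^0(t)|\lesssim e(t),\qquad m=1,2.\tag{S5}$$

Take $L(t)=t$ and unit weights. Then (S5) and (F1) give $\omega(t)\lesssim e(t)$ and $\bar N_2(t)-\bar N_2(s)\ge c(t-s)-O_p(1)e(t)$ on $[0,\tau_1]$, for a constant $c>0$. Lemma S1 and (S2) yield
$$|\widehat L(t;\beta_n)-t|\lesssim e(t),\qquad t\le\tau.\tag{S6}$$

**Step 4: The linearized equation.** Define the atomless positive measure
$$\mu(ds|z)=2f(s,s|z)G(s|z)\,ds-p(s,s|z)\,G(ds|z)$$
and the operator
$$\mathcal L\delta(t,z)=q(t|z)\delta(t,z)+\int_0^t\delta(s,z)\,\mu(ds|z).$$
The measure may be infinite near zero, but $\int_0^ts^\alpha\mu(ds|z)\le C_\alpha t^\alpha$ for $\alpha>0$. Thus $\mathcal L$ is bounded in $\|\cdot\|_*$. By (R), the map $\delta\mapsto\mathbb E\mathcal L\delta(\cdot,Z)$ preserves regularity.

Let $\bar q=\mathbb Eq(\cdot|Z)$ and $\bar\mu=\mathbb E\mu(\cdot|Z)$. For $|\chi(t)|\le Ct^{1/8}$, the equation $\mathbb E\mathcal Lg=\chi$, with $g$ a function of time alone, has the solution
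$$g=\Gamma\chi=\frac{\chi-\rho}{\bar q},\qquad\rho(t)=\int_0^t\chi(s)\exp\Big(-\int_s^t\frac{d\bar\mu}{\bar q}\Big)\frac{\bar\mu(ds)}{\bar q(s)}.$$
Indeed, $d\rho=g\,d\bar\mu$ and $\rho(0+)=0$. The kernel has total mass at most one, so $|\Gamma\chi(t)|\le C\sup_{s\le t}|\chi(s)|$. Since $\Gamma$ also preserves continuity, it preserves regularity.

We will also need uniqueness for each fixed $z$. Suppose $\mathcal L\delta(\cdot,z)=0$ and $\|\delta\|_*<\infty$. Then $\rho(t)=\int_0^t\delta\,d\mu$ satisfies $d\rho=-\rho\,d\mu/q$. Hence $|\rho(t)|\le|\rho(a)|\to0$ as $a\downarrow0$, and $\delta(\cdot,z)=0$.

**Step 5: Expansion of the labels.**

**Lemma S2.** *On $[0,\tau]$ or $[0,\tau_1]$, suppose that $|L_n(t)-t|\lesssim e(t)$ and that $L_n(t)=t+\varepsilon g_n(t)+o_p(\varepsilon)$ uniformly, with $g_n$ regular. For labels compatible with $L_n$, uniformly in $t$ and $\xi\in[-1,1]^d$,*
$$\mathbb P_ne^{\xi^\top Z}\{M(t)-M^0(t)\}=-\varepsilon\,\mathbb E\{e^{\xi^\top Z}\mathcal L(g_n-h_n)(t,Z)\}+o_p(\varepsilon).$$
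*Moreover, $\varepsilon^{-1}(\mathbb P_nN_2-Q)$ is asymptotically uniformly equicontinuous in probability.*

*Proof.* Fix $a>0$. By Step 3, the left side is $\lesssim e(a)$ in absolute value for $t\le a$. The same bound holds for the contribution of subjects with $T\le a$ when $t>a$. The corresponding parts of the right side are $\lesssim\varepsilon a^{1/4}$. These bounds are uniform in $a$, so it suffices to treat $t>a$ and $T>a$ and then let $a\downarrow0$. For these subjects, the gap in Step 1 lets us replace $T^\circ$ by $T$ in (S4), with probability tending to one.

Fix $\eta>0$. By (R), with probability at least $1-\eta$, we have $\sup|g_n-h_n-\delta|\le\eta$ for some $\delta$ in a fixed finite set of Lipschitz functions. By equicontinuity, outside a further event of vanishing probability, $R(t)$ lies between the two indicators
$$\mathbf 1[K^0\le t+\varepsilon\{\delta(t,Z)\mp2\eta\}],$$
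and $1-I$ lies between the same indicators evaluated at $t=T$. It is therefore enough to study, for a fixed Lipschitz $\delta$,
$$D_1=\mathbf 1(a<T\le t)\big[\mathbf 1\{K^0\le T+\varepsilon\delta(T,Z)\}-\mathbf 1(K^0\le T)\big],$$
$$D_2=\Delta\mathbf 1(T>t)\big[\mathbf 1\{V\le t+\varepsilon\delta(t,Z)\}-\mathbf 1(V\le t)\big].$$
The resulting changes in $M$ and $N_2$ are $-(1+\Delta)D_1-D_2$ and $\Delta D_1+D_2$.

Regard $(t,\xi,\varepsilon)$ as an index. The indicators in $D_1$ form VC classes. Those in $D_2$ have polynomial bracketing numbers, because $\delta$ is Lipschitz and $T$ and $V$ have bounded conditional densities. Their products with $\Delta$ and $e^{\xi^\top Z}$ are thus Donsker. The second moments of $D_1$ and $D_2$ tend to zero uniformly as $\varepsilon\to0$. We may therefore replace $\mathbb P_n$ by $\mathbb E$ at a cost of $o_p(n^{-1/2})$, even at the random $\varepsilon_n$.

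For each $z$, suppressed below, and uniformly in $t$,
$$\begin{aligned}\varepsilon^{-1}\mathbb E(\Delta D_1|z)&\to\int_a^t\delta(s)f(s,s)G(s)\,ds,\\ \varepsilon^{-1}\mathbb E\{(1-\Delta)D_1|z\}&\to-\int_a^t\delta(s)p(s,s)\,G(ds),\\ \varepsilon^{-1}\mathbb E(D_2|z)&\to\delta(t)q(t).\end{aligned}$$
The first and third limits follow by integrating a continuous function over an interval of signed length $\varepsilon\delta$. For the second, condition on $W=w$. On $\{V>w\}$, $T$ has subdensity $p(w,s)$ by symmetry. The inequality $s+\varepsilon\delta(s)\ge w$ is equivalent to $s\ge w-\varepsilon\delta(w)+O(\varepsilon^2)$. Values of $w$ within $O(\varepsilon)$ of $a$ or $t$ are negligible by the uniform continuity of $G$.

All three ratios are bounded uniformly in $z$, so dominated convergence permits integration over $Z$. The two bracketing limits differ by at most $C_a\eta$. Letting $\eta\downarrow0$ and then $a\downarrow0$ proves the expansion. The same argument approximates $\varepsilon^{-1}\mathbb P_n(N_2-N_2^0)$ uniformly by members of a finite set of continuous functions. Together with the regularity of $n^{1/2}(\mathbb P_nN_2^0-Q)$, this proves the last claim. ∎

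**Step 6: Expansion of the output.** Define the regular sequence
$$g_n=\Gamma(\varepsilon^{-1}\mathbb P_nM^0+\mathbb E\mathcal Lh_n).$$
Given $\eta>0$, choose $\widetilde g_n$ from the finite set in (R) to approximate $g_n$. With probability tending to one, $L(t)=t+\varepsilon\widetilde g_n(t)$ is strictly increasing with Lipschitz constant at most two. Lemma S2 with $\xi=0$ gives
$$\bar N_1-\bar N_2=\varepsilon\,\mathbb E\mathcal L(g_n-\widetilde g_n)+o_p(\varepsilon).$$
On the event in (R), we thus have $\omega(\tau_1)\le C\eta\varepsilon+o_p(\varepsilon)$. The last claim of Lemma S2 gives $\bar N_2(t)-\bar N_2(s)\ge c(t-s)-o_p(\varepsilon)$ uniformly for $0\le t-s=O(\varepsilon)$. The constants $C$ and $c$ do not depend on $\eta$.

Lemma S1 now shows that $\sup_{t\le\tau}|\widehat L-L|\le C'\eta\varepsilon+o_p(\varepsilon)$ on that event. Since $\eta$ is arbitrary,
$$\widehat L(t;\beta_n)=t+\varepsilon g_n(t)+o_p(\varepsilon)=t+v_n(t)-\gamma(t)^\top(\beta_n-\beta_j^0)+o_p(\varepsilon).\tag{S7}$$
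The second equality uses (S1), with
$$v_n=\Gamma(\mathbb P_nM^0+\mathbb E\mathcal Lu_n),\qquad\gamma=\Gamma\,\mathbb E\mathcal L(tz).$$

By (S6) and (S7), Lemma S2 applies to the labels of the algorithm itself. Uniformly in $(t,\xi)$,
$$\Psi_n(\cdot\,;\beta_n)=\Xi_n-D^\top(\beta_n-\beta_j^0)+o_p(\varepsilon),\tag{S8}$$
where
$$\Xi_n=\mathbb P_ne^{\xi^\top Z}M^0-\mathbb E\{e^{\xi^\top Z}\mathcal L(v_n-u_n)\},\qquad D=\mathbb E\{e^{\xi^\top Z}\mathcal L(tz-\gamma)\}.$$

By (F3), $n^{1/2}(u_n,\mathbb P_ne^{\xi^\top Z}M^0)$ has a zero-mean Gaussian limit. The bounds by $t^{1/4}$ strengthen the convergence of $n^{1/2}u_n$ and $n^{1/2}\mathbb P_nM^0$ to the norm $\|\cdot\|_*$. Since $\mathcal L$ and $\Gamma$ are bounded and linear, $n^{1/2}(v_n,\Xi_n)$ also has a zero-mean Gaussian limit.

**Step 7: Consistency.** Taking $\beta_n=\beta_j^0$ in (S8) and using the definition of $\widehat\beta_j$ gives
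$$\|\Psi_n(\cdot\,;\widehat\beta_j)\|_{L^2(\nu)}=O_p(n^{-1/2}).$$
Every subsequence has a further subsequence along which this norm and the Stage 1 errors tend to zero almost surely. Fix such a sample path on which the Glivenko–Cantelli statements below also hold, and pass to a subsequence with $\widehat\beta_j\to\beta^*$.

The function $\Psi_n$ is uniformly Lipschitz in $\xi$. Its increment over $(s,t]$ is at most $C\mathbb P_n(s<T\le t)$ in absolute value. It is thus asymptotically equicontinuous and tends to zero uniformly. The span of the functions $e^{\xi^\top z}$ is dense in $C(\mathcal Z)$, because its closure contains all polynomials. Hence
$$\sup_{t\le\tau}|\mathbb P_nw(Z)\widehat M(t;\widehat\beta_j)|\to0\quad\text{for every continuous }w.$$

Fix $z_0\in\mathcal Z$ and a small $\eta>0$. Let $w:\mathcal Z\to[0,1]$ be continuous, equal to one at $z_0$, and supported within distance $\eta$ of $z_0$. Put $\lambda=\exp\{-(\beta^*-\beta_j^0)^\top z_0\}$ and $L(t)=\lambda t$. For large $n$, every subject with $w(Z)>0$ satisfies $|K/\lambda-K^0|\le C\eta$.

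The sign argument of Step 3, the bound (S3) with $\varepsilon=\eta^{3/4}$, and the Glivenko–Cantelli theorem give
$$\limsup_n\ \sup_{t\le\tau}|\bar N_m(t)-\mathbb E\{w(Z)N_m^0(t)\}|\le C\eta^{3/4}\,\mathbb Ew(Z),\qquad m=1,2.$$
The two expectations coincide and have slope at least $c\,\mathbb Ew(Z)>0$. Lemma S1 with weights $w(Z_i)$ gives
$$\limsup_n|\widehat L(\tau/2;\widehat\beta_j)-\lambda\tau/2|\le C\eta^{3/4}.$$
Letting $\eta\downarrow0$ shows that $\lambda$ does not depend on $z_0$. By (C1), $\beta^*=\beta_j^0$. So $\widehat\beta_j$ is consistent.

**Step 8: Asymptotic normality.** We first show that $\mathcal I=\int DD^\top d\nu$ is nonsingular. If $b^\top\mathcal Ib=0$, then $b^\top D\equiv0$ by continuity. The density of the exponentials and continuity in $t$ give $\mathcal L\{b^\top(tz-\gamma)\}(\cdot,Z)=0$ almost surely. By the uniqueness in Step 4, $t\,b^\top Z=b^\top\gamma(t)$. Thus $b^\top Z$ is constant, and $b=0$.

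The rest follows the argument of Pakes and Pollard (1989). Apply (S8) at $\widehat\beta_j$. Nonsingularity of $\mathcal I$ gives
$$\{c-o_p(1)\}\|\widehat\beta_j-\beta_j^0\|\le O_p(n^{-1/2}).$$
Put $b_n=\mathcal I^{-1}\int D\,\Xi_n\,d\nu$. Comparing the criterion at $\widehat\beta_j$ and at $\beta_j^0+b_n$ yields
$$\|\Xi_n-D^\top(\widehat\beta_j-\beta_j^0)\|_{L^2(\nu)}^2\le\|\Xi_n-D^\top b_n\|_{L^2(\nu)}^2+o_p(n^{-1}).$$
Pythagoras' theorem and (S7) now give
$$\widehat\beta_j-\beta_j^0=b_n+o_p(n^{-1/2}),\qquad\widehat\Lambda_j-\Lambda_j^0=v_n-\gamma^\top b_n+o_p(n^{-1/2}).\tag{S9}$$
These are bounded linear functions of processes that converge jointly with the Stage 1 estimators and over $j$. This proves Proposition 3. ∎

For the last example of Section 4, $q(t)=e^{-2t}$ and $\mu=-dq$, so $v_n(t)=\int_0^te^{2s}\,d\mathbb P_nM^0(s)+u_n(t)$. After scaling by $n^{1/2}$, the two terms have limiting variances $e^{2t}-1$ and $e^t-1$, and covariance $-(e^t-1)$. Multiplying the total $e^{2t}-e^t$ by $S_j^2=e^{-2t}$ gives $1-S_j$.

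### S5 Proof of Proposition 4

Use the scales $T=\phi\{S_j(T_j)\}$, $V=\phi\{S_J(T_J)\}/k$, and $K=\phi\{S_J(X_J)\}/k$, and put $\tau^*=\phi\{S_j(\tau)\}$. Let $G$ be the survival function of the censoring time on the scale of $K$, and let $\widehat L_k$ be the rescaled output. We have $\mathbb P(T>s,V>v)=\psi(s+kv)$.

Let $g$ be Lipschitz and vanish near zero, and put $L(t)=t+n^{-1/2}g(t)$. By (5), for large $n$ we can replace $T^\circ$ by $T$ in $N_m(t;L)$ for $t\le\tau^*$. Direct integration gives
$$\mathbb EN_1(t;L)=\int_0^tq_L(s)\,ds,\qquad\mathbb EN_2(t;L)=\int_0^tq_L(s)\,dL(s),\tag{S10}$$
where $q_L(s)=-G\{L(s)\}\dot\psi\{s+kL(s)\}$.

Let $q$ and $M^0=N_1-N_2$ correspond to the identity curve. Then $M^0$ has mean zero, and $1/q$ is nondecreasing and bounded on $(0,\tau^*]$. Define
$$\zeta_k(t)=\int_0^tq(s)^{-1}\,d\mathbb P_nM^0(s).$$
Both $n^{1/2}\mathbb P_nM^0$ and $n^{1/2}\zeta_k$ converge to continuous zero-mean Gaussian processes that vanish at zero.

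Fix $\eta>0$. For large $n$, with probability at least $1-\eta$, the process $n^{1/2}\mathbb P_nM^0$ is uniformly within $\eta$ of some $\chi$ in a fixed finite set of Lipschitz functions vanishing near zero. Take $g=\int_0^\cdot q^{-1}d\chi$. Integration by parts gives $\sup|g-n^{1/2}\zeta_k|\le C\eta$. By (S10) and dominated convergence,
$$n^{1/2}\,\mathbb E(N_1-N_2)(t;L)\to-\chi(t)\quad\text{uniformly in }t.$$

For each fixed $g$, the indicators in $N_m(t;L)$ form VC classes. They converge in $L^2$, uniformly in $t$, to those of the identity curve. Asymptotic equicontinuity and (S10) therefore give
$$\omega(\tau^*)\le\{2\eta+o_p(1)\}n^{-1/2},\qquad\bar N_2(t)-\bar N_2(s)\ge c(t-s)-o_p(n^{-1/2}),$$
the latter uniformly for $0\le t-s=O(n^{-1/2})$. Applying Lemma S1 and letting $\eta\downarrow0$, we obtain
$$\widehat L_k(t)=t+\zeta_k(t)+o_p(n^{-1/2})$$
uniformly on compact subsets of $[0,\tau^*)$.

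Condition (5) holds with $k^2$ in place of $k$ up to the rescaled time $\tau^*/k$. The same expansion thus holds for $\widehat L_{k^2}$ on compact subsets of $[0,\tau^*/k)$. Monotonicity and equicontinuity give $\widehat L_{k^2}^{-1}(t)=t-\zeta_{k^2}(t)+o_p(n^{-1/2})$ on compact subsets of $(0,\tau^*/k)$.

Return to the original time $t$ and put $x=\phi\{S_j(t)\}$. On the scale $\phi\circ S_J$, the three-fold composition equals $k\widehat L_k[\widehat L_{k^2}^{-1}\{\widehat L_k(x)/k\}]$. Substituting the expansions and using (F3), uniformly for $t\in I$,
$$\widehat S_j^{\mathcal A}(t)-S_j(t)=(\widehat S_J-S_J)\{r_j(t)\}+\dot\psi(x)\{\zeta_k(x)+k\zeta_k(x/k)-k\zeta_{k^2}(x/k)\}+o_p(n^{-1/2}).$$
After multiplication by $n^{1/2}$, the terms on the right converge jointly to zero-mean Gaussian processes. ∎
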